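\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\zz}{\mathbb Z}
\newcommand{\an}{\mathrm{an}}
\newcommand{\wi}{\operatorname{wi}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Splitting Patterns of Generic Sums\\ and Weak Isotropy of Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the possible values of the weak isotropy index of a quadratic form of given dimension, in characteristic different from $2$. For $r\geq 2$, an $r$-dimensional form $q$ with $n\times q$ anisotropic and $(n+1)\times q$ isotropic exists if and only if the fractional part of $n/2^j$ is at most $1-1/r$ for every $j$. More generally, we find all possible Witt indices of $n\times q$. Both results follow from a computation of the full splitting pattern of a generic sum $T_1\sigma_1\perp\ldots\perp T_r\sigma_r$, where the $\sigma_i$ are initial segments of a diagonalized anisotropic Pfister form. Every gap in this pattern is forced by a nearby multiple of a Pfister form. We also obtain a closed formula for the first Witt index of such a sum, which extends the Hopf--Stiefel function to any number of arguments.
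\end{abstract}

\tableofcontents

\section{Introduction}

This article is about the isotropy of the multiples $n\times q$ of a quadratic form $q$ over a field of characteristic different from $2$. The basic invariant here is the \emph{weak isotropy index}
$$
\wi(q)=\sup\{n\geq 0\mid n\times q\ \text{is anisotropic}\}.
$$
For a one-dimensional form it is the level $s(F)$ of the ground field, which is infinite or a power of $2$ by a theorem of Pfister \cite{Pf}. In higher dimensions, weak isotropy and related invariants were studied by Becher \cite{Be}, Berhuy--Grenier-Boley--Mahmoudi \cite{BGM} and O'Shea \cite{OS}. O'Shea considered the problem of finding the values which $\wi(q)$ takes over field extensions, and exhibited both admissible and inadmissible numbers. We solve this problem for the generic form of each dimension. Equivalently, we find which indices occur among all forms of that dimension.

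It is convenient to ask for more, namely for the \emph{splitting pattern} of $n\times q$. By this we mean the set of dimensions of its anisotropic parts over all field extensions. Splitting patterns go back to the generic splitting theory of Knebusch \cite{Kn1,Kn2}. They are known for excellent forms \cite{Kn2,HR} and have been classified in small dimensions \cite{Ho,Vi}. For arbitrary forms, the possible values of the first Witt index were found by Karpenko \cite{Ka}.

The natural class for our purposes contains both excellent forms and multiples of generic forms. Let $\pi$ be an anisotropic $K$-fold Pfister form over $F$. Let $\sigma(n)$ be the subform given by the first $n$ entries of its standard diagonalization (see Subsection \ref{defs}). The main example is $\sigma(n)=n\times\la 1\ra$. For $\bn=(n_1,\ldots,n_r)$ with $0\leq n_i\leq 2^K$, consider the \emph{generic sum}
$$
\varphi(\bn)=T_1\sigma(n_1)\perp\ldots\perp T_r\sigma(n_r)\qquad\text{over } F(T_1,\ldots,T_r).
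$$
Write $|\bn|=\sum_i n_i$ and $\|\bn-\bm\|=\sum_i|n_i-m_i|$.

There is one evident constraint on the splitting of $\varphi(\bn)$. If all entries of $\bm$ are divisible by $2^j$, then $\varphi(\bm)$ is a multiple of a $j$-fold Pfister form. By Elman--Lam \cite{EL} and Wadsworth--Shapiro \cite{WS}, its splitting pattern lies in
$$
\Lambda_j(\bm)=\{0\}\cup\bigl(|\bm|+2^{j+1}\zz\bigr).
$$
So the pattern of $\varphi(\bn)$ stays within distance $\|\bn-\bm\|$ of this set. Our main result says that nothing else is excluded (see Theorem \ref{MAIN}):

\begin{theorem}
An integer $d$ belongs to the splitting pattern of $\varphi(\bn)$ if and only if $0\leq d\leq|\bn|$, $d\equiv|\bn|\pmod 2$, and
$$
\dist(d,\Lambda_j(\bm))\leq\|\bn-\bm\|
$$
for every $1\leq j\leq K$ and every $\bm\in[0,2^K]^r$ with entries divisible by $2^j$.
\end{theorem}

The first application is a formula for the first Witt index $i_1$. It is Theorem \ref{first}:

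\begin{theorem}
If $r\geq 2$ and all $n_i$ are positive, then
$$
\dim\varphi(\bn)-i_1(\varphi(\bn))=\min_{0\leq j\leq K}\ 2^j\Bigl(\sum_{i=1}^r\Bigl\lceil\frac{n_i}{2^j}\Bigr\rceil-1\Bigr).
$$
\end{theorem}

Next, we list all possible Witt indices of $n\times q$ for forms $q$ of given dimension (Theorem \ref{multiples}). Finally, we classify the weak isotropy indices. Here $\{x\}$ is the fractional part of $x$. This is done in Theorem \ref{weak}:

\begin{theorem}
Let $r\geq 2$ and $n\geq 0$. There exists an $r$-dimensional form $q$ over some extension of $F$ with $\wi(q)=n$ if and only if $n\leq s(F)$ and
$$
\Bigl\{\frac{n}{2^j}\Bigr\}\leq 1-\frac1r\qquad\text{for all } j\geq 1.
$$
In this case the extension can be chosen purely transcendental.
\end{theorem}

For example, the finite weak isotropy indices of ternary forms are exactly the numbers with no two adjacent ones in their binary expansion. In each dimension the possible indices have density zero.

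The necessity of the conditions above is easy, and the work lies in showing that they suffice. We start from a gap in the splitting pattern of $\varphi(\bn)$ and change one entry of $\bn$ at a time, so that the gap widens at both ends. The process stops at a multiple of a Pfister form which accounts for the gap. Each step uses the Cassels--Pfister theorem and the invariance of $\dim-i_1$ under stable birational equivalence, due to Vishik \cite{Vi} (see also Karpenko--Merkurjev \cite{KM}).

The shape of the answer has a precedent in commutative algebra. Han's description of syzygy gaps in characteristic $p$ also uses the taxicab distance to lattices scaled by powers of $p$, and the idea of passing to a local maximum of the gap comes from that subject; see \cite{Ha,Mo}.

Section \ref{sums} introduces generic sums and their specializations. The main theorem is proved in Section \ref{main}, and the applications in Section \ref{appl}. The known results that we use are stated in Section \ref{tools}.

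\section{Generic sums}\label{sums}

\subsection{Main definitions}\label{defs}

All fields have characteristic different from $2$, and all forms are non-degenerate. For a form $\psi$ over $E$, we write $\psi_{\an}$ for its anisotropic part, $i_W(\psi)$ for its Witt index, and $D_E(\psi)$ for the set of its non-zero values. If $\psi$ is anisotropic of dimension at least $2$, then $E(\psi)$ is the function field of its projective quadric, and $i_1(\psi)=i_W(\psi_{E(\psi)})$.

We will often use the following elementary facts. If $\psi'$ is a subform of $\psi$ of codimension $c$, then
\begin{equation}\label{sub}
i_W(\psi')\geq i_W(\psi)-c\qquad\text{and}\qquad|\dim\psi_{\an}-\dim\psi'_{\an}|\leq c .
\end{equation}
If the second inequality is an equality, then the smaller anisotropic part is a subform of the larger one. Indeed, the larger one is Witt equivalent to the sum of the smaller one and a $c$-dimensional form, and the two sides have the same dimension.

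Fix a field $F$ and elements $a_0,\ldots,a_{K-1}\in F^\times$. Put
$$
\pi_j=\la 1,a_0\ra\otimes\ldots\otimes\la 1,a_{j-1}\ra,\qquad 0\leq j\leq K,
$$
and assume that $\pi_K$ is anisotropic. For a number $k=\sum_l k_l2^l<2^K$ with $k_l\in\{0,1\}$, let $a^{(k)}=\prod_l a_l^{k_l}$. Define
$$
\sigma(n)=\la a^{(0)},\ldots,a^{(n-1)}\ra,\qquad 0\leq n\leq 2^K .
$$
If $2^j$ divides $n$ and $n+2^j\leq 2^K$, then
\begin{equation}\label{block}
\sigma(n+2^j)=\sigma(n)\perp a^{(n)}\pi_j .
\end{equation}
In particular, $\sigma(n)$ is a multiple of $\pi_j$ whenever $2^j$ divides $n$.

Fix $r\geq 1$. Bold letters denote $r$-tuples of integers in $[0,2^K]$. We write $2^j\mid\bm$ if $2^j$ divides all entries of $\bm$.

\begin{definition}
The \emph{generic sum} $\varphi(\bn)$ is the form $T_1\sigma(n_1)\perp\ldots\perp T_r\sigma(n_r)$ over $F(T)=F(T_1,\ldots,T_r)$. Its \emph{splitting pattern} $\Delta(\bn)$ is the set of the numbers $\dim(\varphi(\bn)_E)_{\an}$, where $E$ runs over all extensions of $F(T)$. A \emph{gap} of $\bn$ is a pair $(\alpha,\beta)$ of consecutive elements $\alpha<\beta$ of $\Delta(\bn)$.
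\end{definition}

By Theorem \ref{Springer}, the form $\varphi(\bn)$ is anisotropic. So the largest element of $\Delta(\bn)$ is $|\bn|$. The smallest one is $0$ or $1$, and all elements have the parity of $|\bn|$.

\subsection{Points}\label{points}

We will need to rescale the coefficients of a sum. For this reason we allow them to take arbitrary values.

\begin{definition}
A \emph{point} is a pair $P=(E,t)$, where $E$ is an extension of $F$ and $t\in(E^\times)^r$. We put
$$
\varphi_P(\bn)=t_1\sigma(n_1)_E\perp\ldots\perp t_r\sigma(n_r)_E,\qquad d_P(\bn)=\dim\varphi_P(\bn)_{\an}.
$$
A point $P$ \emph{dominates} a point $P'$ if $d_P(\bm)\geq d_{P'}(\bm)$ for all $\bm$.
\end{definition}

An extension $E$ of $F(T)$ gives the point $(E,T)$. Conversely, any point $(E,t)$ has the same function $d_P$ as the point
$$
\bigl(E(x_1,\ldots,x_r),\ (t_1x_1^2,\ldots,t_rx_r^2)\bigr).
$$
The coefficients of the latter are algebraically independent over $F$, so it comes from an extension of $F(T)$. Hence
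$$
\Delta(\bn)=\{d_P(\bn)\mid P\ \text{is a point}\}.
$$

Let $F(T)=E_0\subset E_1\subset\ldots$ be the generic splitting tower of $\varphi(\bn)$, and let $e\geq\min\Delta(\bn)$. Let $s$ be the least index with $\dim(\varphi(\bn)_{E_s})_{\an}\leq e$. We call $(E_s,T)$ the \emph{generic point of the condition} $d(\bn)\leq e$. Theorem \ref{Kneb} and the previous paragraph give:

\begin{lemma}\label{generic}
The generic point of the condition $d(\bn)\leq e$ dominates every point $P$ with $d_P(\bn)\leq e$.\qed
\end{lemma}

\subsection{Multiples of Pfister forms}

\begin{lemma}\label{quant}
Let $2^j\mid\bm$, and let $P=(E,t)$ be a point. If $\pi_j$ is isotropic over $E$, then $d_P(\bm)=0$. Otherwise $d_P(\bm)\equiv|\bm|\pmod{2^{j+1}}$. In particular, $\Delta(\bm)\subset\Lambda_j(\bm)$.
\end{lemma}

\begin{proof}
The form $\varphi_P(\bm)$ is a multiple of $\pi_j$, so Theorem \ref{Pfmult} applies.
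\end{proof}

Changing one entry at a time, we obtain from \eqref{sub}:
\begin{equation}\label{lip}
|d_P(\bn)-d_P(\bm)|\leq\|\bn-\bm\|\qquad\text{for all } P,\ \bn,\ \bm.
\end{equation}

\begin{lemma}\label{top}
If $2^K\mid\bm$, then every gap $(\alpha,\beta)$ of $\bm$ satisfies $\beta-\alpha\leq 2^{K+1}$.
\end{lemma}

\begin{proof}
Suppose that $s$ entries of $\bm$ are equal to $2^K$; the others are zero. Let $0\leq 2k\leq s$. Give opposite coefficients to $k$ pairs of the non-zero summands, and independent variables to the remaining summands. By Theorem \ref{Springer}, the resulting point has $d_P(\bm)=2^K(s-2k)$. So $\Delta(\bm)\subset[0,2^Ks]$ contains all these numbers, and the claim follows.
\end{proof}

\section{From Pfister multiples to all generic sums}\label{main}

In this section we prove:

\begin{theorem}\label{MAIN}
An integer $d$ belongs to $\Delta(\bn)$ if and only if the following conditions hold:
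\begin{itemize}
\item[$(i)$] $0\leq d\leq|\bn|$ and $d\equiv|\bn|\pmod 2$;
\item[$(ii)$] $\dist(d,\Lambda_j(\bm))\leq\|\bn-\bm\|$ for all $1\leq j\leq K$ and all $\bm$ with $2^j\mid\bm$.
\end{itemize}
\end{theorem}

The necessity follows from Lemma \ref{quant} and \eqref{lip}. For the converse, we first examine how a form splits when it lies halfway between two forms which differ by a scaled Pfister form.

\begin{lemma}\label{half}
Let $\pi$ be an anisotropic Pfister form of dimension $h$ over a field $E$, and let $\rho=\pi\perp a\pi$ with $a\in E^\times$. Let $\psi$ be a multiple of $\pi$, and let $c\in E^\times$. Put
$$
d^-=\dim\psi_{\an},\qquad d^+=\dim(\psi\perp c\rho)_{\an}.
$$
For a non-zero value $z$ of $\rho$ over $E$, or over a purely transcendental extension of $E$, put $d_z=\dim(\psi\perp cz\pi)_{\an}$.
\begin{itemize}
\item[$(1)$] If $d^+\neq d^-$, then $\{d^-,d^+\}=\{d_z-h,\,d_z+h\}$ for every $z$.
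\item[$(2)$] If $d^+=d^-=e>0$, then $d_z=e-h$ for some $z\in D_E(\rho)$.
\item[$(3)$] If $d^+=d^-=e$, then $d_z=e+h$ for the generic value $z=\rho(x)$ over $E(x)=E(x_1,\ldots,x_{2h})$.
\end{itemize}
\end{lemma}

\begin{proof}
By Theorem \ref{Pfmult} we have $z\rho\cong\rho$. This gives a chain of multiples of $\pi$,
$$
\psi\ \subset\ \psi\perp cz\pi\ \subset\ \psi\perp cz\rho\cong\psi\perp c\rho ,
$$
each of codimension $h$ in the next. Their Witt indices are divisible by $h$. Together with \eqref{sub}, this shows that
$$
d_z=d^-\pm h\qquad\text{and}\qquad d_z=d^+\pm h .
$$
Part (1) follows.

(2) There is $z\in D_E(\rho)$ with $-cz\in D_E(\psi_{\an})$. If $\rho$ is isotropic, this holds because $D_E(\rho)=E^\times$ and $e>0$. If $\rho$ is anisotropic, it holds because $\psi_{\an}\perp c\rho$ is an isotropic sum of two anisotropic forms. For this $z$ the form $\psi_{\an}\perp cz\pi$ is isotropic. So $d_z\neq e+h$.

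(3) Suppose that $d_z=e-h$. Then $\psi_{\an}$ and $(\psi\perp cz\pi)_{\an}\perp(-cz\pi)$ are Witt equivalent forms of the same dimension over $E(x)$, and so they are isometric. Hence $\psi_{\an}$ represents $-c\rho(x)$ over $E(x)$. By Theorem \ref{CP}(1), the form $-c\rho$ is a subform of $\psi_{\an}$. This gives $d^+=e-2h$, a contradiction.
\end{proof}

The next statement is the main step. It says that a gap which is too wide to be explained by $\pi_j$ can be widened further. Here $\mathbf e_i$ is the $i$-th coordinate vector.

\begin{proposition}\label{step}
Let $j<K$ and $h=2^j$. Suppose that $h\mid\bn$, and that $n_i/h$ is odd for some $i$. Let $(\alpha,\beta)$ be a gap of $\bn$ with $\beta-\alpha>2h$. Then $(\alpha-h,\beta+h)$ is a gap of one of the tuples $\bn^{\pm}=\bn\pm h\mathbf e_i$.
\end{proposition}

\begin{proof}
Put $\pi=\pi_j$ and $\rho=\pi_{j+1}$. The numbers $n_i\pm h$ lie in $[0,2^K]$ and are divisible by $2h$. Call a point $P$ \emph{low} if $d_P(\bn)\leq\alpha$, and \emph{high} if $d_P(\bn)\geq\beta$. Every point is either low or high. By Lemma \ref{quant}, the form $\pi$ is anisotropic at every high point, and $\beta\equiv|\bn|\pmod{2h}$.

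Let $P=(E,t)$ be a point at which $\pi$ is anisotropic. Put $\psi=\varphi_P(\bn^-)$ and $c=t_i\,a^{(n_i-h)}$. By \eqref{block},
$$
\varphi_P(\bn)\cong\psi\perp c\pi,\qquad\varphi_P(\bn^+)\cong\psi\perp c\rho .
$$
For $z$ as in Lemma \ref{half}, let $P_z$ be the point obtained by replacing $t_i$ with $zt_i$, after extending $E$ if necessary. The form $\sigma(n_i-h)$ is a multiple of $\rho$, so $z$ is a similarity factor of it. Therefore
$$
\varphi_{P_z}(\bn)\cong\psi\perp cz\pi .
$$
Thus Lemma \ref{half} applies, with $d^{\pm}=d_P(\bn^\pm)$ and $d_z=d_{P_z}(\bn)$. Both $d_P(\bn)$ and $d_{P_z}(\bn)$ are within $h$ of $d^-$, so they differ by at most $2h<\beta-\alpha$. Hence \emph{$P$ and $P_z$ are both low or both high}.

\smallskip
\noindent\emph{Step 1. Every high point $P$ satisfies}
\begin{equation}\label{high}
\max\bigl(d_P(\bn^-),d_P(\bn^+)\bigr)\geq\beta+h .
\end{equation}
If $d^+\neq d^-$, this is Lemma \ref{half}(1) with $z=1$. Suppose that $d^+=d^-=e$. Then $e\geq\beta-h>0$. By Lemma \ref{half}(2), there is $z$ with $d_{P_z}(\bn)=e-h$. The point $P_z$ is high, so $e-h\geq\beta$.

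\smallskip
\noindent\emph{Step 2. One of the tuples $\bn^\pm$, which we denote by $\bn'$, satisfies}
\begin{equation}\label{low}
d_P(\bn')\leq\alpha-h\qquad\text{\emph{for every low point} } P .
\end{equation}
Let $P_0$ be the generic point of the condition $d(\bn)\leq\alpha$. It dominates every low point, so it is enough to prove \eqref{low} for $P_0$. The field of $P_0$ is obtained from $F(T)$ by a tower of function fields of anisotropic forms of dimension at least $\beta>h$. By Theorems \ref{Pfmult} and \ref{CP}(2), the form $\pi$ stays anisotropic there.

If $d^+\neq d^-$ at $P_0$, the smaller of the two equals $\alpha-h$ by Lemma \ref{half}(1). Suppose that $d^+=d^-=e$. For the generic value $z$, Lemma \ref{half}(3) gives $d_z=e+h$. The point $(P_0)_z$ is low, so $e+h\leq\alpha$.

\smallskip
Denote the other one of the tuples $\bn^\pm$ by $\bn''$.

\smallskip
\noindent\emph{Step 3. Every high point $P$ satisfies $d_P(\bn')\geq\beta+h$.}

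Suppose that this fails for some high point. By Lemma \ref{quant}, at that point $d(\bn')\equiv\beta+h\pmod{2h}$, and so $d(\bn')\leq\beta-h$. Let $P=(E,T)$ be the generic point of the condition $d(\bn')\leq\beta-h$. It dominates a high point, so it is high itself. Now \eqref{lip} and \eqref{high} force
$$
d_P(\bn')=\beta-h,\qquad d_P(\bn)=\beta,\qquad d_P(\bn'')=\beta+h .
$$
Let $\theta'$, $\theta$, $\theta''$ be the anisotropic parts of $\varphi_P(\bn')$, $\varphi_P(\bn)$, $\varphi_P(\bn'')$. By the remark after \eqref{sub},
$$
\theta'\subset\theta\subset\theta'' .
$$
Note that $\dim\theta'=\beta-h>h\geq 1$.

Consider the point $R=(E(\theta''),T)$. We have $d_R(\bn'')<\beta+h$ and $d_R(\bn')\leq\beta-h$. By \eqref{high}, the point $R$ is low. So \eqref{low} gives
\begin{equation}\label{R}
d_R(\bn')\leq\alpha-h<\dim\theta' .
\end{equation}
Thus $\theta'$ is isotropic over $E(\theta'')$. It follows that the forms $\theta'$, $\theta$, $\theta''$ are stably birationally equivalent. Hence the points $R'=(E(\theta'),T)$, $(E(\theta),T)$ and $R$ have the same function $d$.

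The field $E(\theta')$ comes right after $E$ in the generic splitting tower of $\varphi(\bn')$. So $R'$ is the generic point of the condition $d(\bn')\leq\beta-h-1$. By \eqref{low} and Lemma \ref{generic}, it dominates every low point. It is also low itself. Therefore $d_R(\bn)=d_{R'}(\bn)=\alpha$. Combining this with \eqref{R}, we get
$$
2\,i_1(\theta)=\beta-\alpha,\qquad 2\,i_1(\theta')\geq(\beta-h)-(\alpha-h)=\beta-\alpha .
$$
So $\dim\theta'-i_1(\theta')<\dim\theta-i_1(\theta)$. This contradicts Theorem \ref{Izh}, and Step 3 is complete.

\smallskip
By Steps 2 and 3, the set $\Delta(\bn')$ has no element strictly between $\alpha-h$ and $\beta+h$. Both of these numbers belong to $\Delta(\bn')$. Indeed, by \eqref{lip} they are attained at the points where $d(\bn)$ equals $\alpha$ and $\beta$, respectively.
\end{proof}

\begin{proposition}\label{walk}
Let $(\alpha,\beta)$ be a gap of $\bn$. Then there are $0\leq j\leq K$, a tuple $\bm$ with $2^j\mid\bm$, and an integer $e\geq\|\bn-\bm\|$, such that $(\alpha-e,\beta+e)$ is a gap of $\bm$ and
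$$
\beta-\alpha+2e\leq 2^{j+1}.
$$
\end{proposition}

\begin{proof}
The triple $(j,\bm,e)=(0,\bn,0)$ has all the required properties, except possibly the last inequality. Suppose that we have such a triple, and that the last inequality fails for it. Then $j<K$ by Lemma \ref{top}.

Apply Proposition \ref{step} in turn to each index $i$ with $m_i/2^j$ odd. Each application changes $m_i$ by $\pm2^j$ and increases $e$ by $2^j$. The gap only grows, so the proposition remains applicable. At the end all entries are divisible by $2^{j+1}$, and we replace $j$ by $j+1$. As $j$ cannot exceed $K$, the process stops.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{MAIN}]
Suppose that $d$ satisfies $(i)$ and does not belong to $\Delta(\bn)$. Then $\alpha<d<\beta$ for some gap $(\alpha,\beta)$ of $\bn$. The three numbers have the same parity, so $\beta-\alpha\geq4$. Take $j$, $\bm$, $e$ from Proposition \ref{walk}. Then $j\geq 1$.

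The number $\beta+e$ is a positive element of $\Delta(\bm)$. By Lemma \ref{quant} it lies in $|\bm|+2^{j+1}\zz$. The preceding term of this progression is $\beta+e-2^{j+1}\leq\alpha-e$. We also have $0\leq\alpha-e$. So $\Lambda_j(\bm)$ has no element strictly between $\alpha-e$ and $\beta+e$. Hence
$$
\dist(d,\Lambda_j(\bm))>e\geq\|\bn-\bm\| ,
$$
and $(ii)$ fails.
\end{proof}

\section{Applications}\label{appl}

For an integer $n$, let $c_j(n)=2^j\lceil n/2^j\rceil-n$ be the distance from $n$ up to the next multiple of $2^j$.

\subsection{The first Witt index}

\begin{lemma}\label{neighbor}
Let $\pi$ be a Pfister form, and let $\theta$ be a form of dimension at least $2$. If $\psi$ is an isotropic subform of $\pi\otimes\theta$ of codimension $c$, then $i_W(\psi)\geq\dim\pi-c$.
\end{lemma}

\begin{proof}
By Theorem \ref{Pfmult}, we have $i_W(\pi\otimes\theta)\geq\dim\pi$, whether $\pi$ is isotropic or not. Now use \eqref{sub}.
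\end{proof}

\begin{theorem}\label{first}
If $r\geq2$ and all $n_i$ are positive, then
$$
i_1(\varphi(\bn))=\max_{0\leq j\leq K}\Bigl(2^j-\sum_{i=1}^r c_j(n_i)\Bigr).
$$
Equivalently, $\ |\bn|-i_1(\varphi(\bn))=\min_{0\leq j\leq K}2^j\bigl(\sum_i\lceil n_i/2^j\rceil-1\bigr)$.
\end{theorem}

\begin{proof}
Write $i_1=i_1(\varphi(\bn))$. Rounding each $n_i$ up to a multiple of $2^j$, we embed $\varphi(\bn)$ with codimension $\sum_i c_j(n_i)$ into a form $\pi_j\otimes\theta$ with $\dim\theta\geq r$. By Lemma \ref{neighbor}, $i_1$ is at least the stated maximum.

For the opposite inequality, apply Proposition \ref{walk} to the gap $(|\bn|-2i_1,|\bn|)$. Since $|\bn|+e\in\Delta(\bm)$, we have
$$
|\bn|+e\ \leq\ |\bm|\ \leq\ |\bn|+\|\bn-\bm\|\ \leq\ |\bn|+e .
$$
So $m_i\geq n_i$ for all $i$, and $e=\sum_i(m_i-n_i)\geq\sum_ic_j(n_i)$. The inequality $2i_1+2e\leq2^{j+1}$ now gives $i_1\leq2^j-\sum_ic_j(n_i)$.
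\end{proof}

\begin{remark}
For $r=2$, the minimum in Theorem \ref{first} is Plagne's expression \cite{Pl} for the Hopf--Stiefel number $n_1\circ n_2$. By Pfister \cite{Pf}, this is the number of squares needed in general for the product of a sum of $n_1$ squares and a sum of $n_2$ squares in a field.
\end{remark}

\subsection{Witt indices of multiples}

From now on we take $a_0=\ldots=a_{K-1}=1$. This is allowed when $2^K\leq s(F)$. Then $\sigma(n)=n\times\la1\ra$, and
$$
\varphi(n,\ldots,n)=n\times\la T_1,\ldots,T_r\ra .
$$

\begin{theorem}\label{multiples}
Let $r\geq2$ and $n\geq1$. For $j\geq1$, let $N_j$ be a multiple of $2^j$ nearest to $n$. An integer $d$ equals $\dim(n\times q)_{\an}$ for some $r$-dimensional form $q$ over some field if and only if
\begin{itemize}
\item[$(i)$] $0\leq d\leq rn$ and $d\equiv rn\pmod 2$;
\item[$(ii)$] for each $j\geq1$, the distance from $d$ to $\{0\}\cup(rN_j+2^{j+1}\zz)$ is at most $r\,|n-N_j|$.
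\end{itemize}
\end{theorem}

\begin{proof}
The form $N_j\times q$ is a multiple of the Pfister form $2^j\times\la1\ra$. So the necessity follows from Theorem \ref{Pfmult} and \eqref{sub}.

For the sufficiency, take $F=\mathbb Q$, $2^K\geq n$ and $\bn=(n,\ldots,n)$. We check condition $(ii)$ of Theorem \ref{MAIN}. For $\bm=(N_j,\ldots,N_j)$ it is our assumption. Let $\bm$ be any other tuple with $2^j\mid\bm$, and put $\nu=|n-N_j|$. Some entry of $\bm$ differs from $n$ by at least $2^j-\nu$, and every entry differs from $n$ by at least $\nu$. As $r\geq2$, this gives $\|\bn-\bm\|\geq2^j$. But every integer is within $2^j$ of $\Lambda_j(\bm)$.
\end{proof}

\begin{example}
For ternary forms $q$, the possible dimensions of $(15\times q)_{\an}$ are exactly
$$
45,\ 19,\ 17,\ 15,\ 13,\ 3,\ 1 .
$$
The condition with $j=4$ excludes all other odd numbers up to $45$, and the remaining conditions exclude none of these seven.
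\end{example}

\subsection{Weak isotropy indices}

\begin{theorem}\label{weak}
Let $F$ be a field, $r\geq2$ and $n\geq0$. The following are equivalent:
\begin{itemize}
\item[$(1)$] $\wi(q)=n$ for some $r$-dimensional form $q$ over an extension of $F$;
\item[$(2)$] $\wi(q)=n$ for some $r$-dimensional form $q$ over a purely transcendental extension of $F$;
\item[$(3)$] $n\leq s(F)$, and $\{n/2^j\}\leq1-1/r$ for all $j\geq1$.
\end{itemize}
\end{theorem}

\begin{proof}
We have $c_j(n+1)+1=2^j(1-\{n/2^j\})$. So the inequality $\{n/2^j\}\leq1-1/r$ can be rewritten as
\begin{equation}\label{adm}
2^j-r\,c_j(n+1)\leq r .
\end{equation}
For $j=0$ this always holds. The implication $(2)\Rightarrow(1)$ is trivial.

$(1)\Rightarrow(3)$. The form $n\times\la1\ra$ is anisotropic, so $n\leq s(F)$. The form $(n+1)\times q$ has an anisotropic subform of codimension $r$, so its Witt index is at most $r$. It is also an isotropic subform of codimension $r\,c_j(n+1)$ in $2^j\times(\lceil(n+1)/2^j\rceil\times q)$. Lemma \ref{neighbor} gives \eqref{adm}.

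$(3)\Rightarrow(2)$. If $n=0$, take any isotropic form over $F$. Otherwise let $q=\la T_1,\ldots,T_r\ra$. The form $n\times q$ is anisotropic over $F(T)$ by Theorem \ref{Springer}. If $n=s(F)$, then $(n+1)\times q$ is isotropic over $F(T)$, and we are done.

Let $1\leq n<s(F)$. The level is infinite or a power of $2$, so we can choose $K$ with $n+1\leq2^K\leq s(F)$. Put $\varphi=(n+1)\times q$ and $E=F(T)(\varphi)$. The equation of the quadric is linear in $T_1$, so $E$ is purely transcendental over $F$. By Theorem \ref{first} and \eqref{adm}, we have $i_1(\varphi)\leq r$. Suppose that $n\times q$ is isotropic over $E$. Then it is stably birationally equivalent to $\varphi$, and Theorem \ref{Izh} gives
$$
rn-i_1(n\times q)=r(n+1)-i_1(\varphi)\geq rn .
$$
This is impossible, since $i_1(n\times q)\geq1$. Hence $\wi(q_E)=n$.
\end{proof}

\begin{corollary}
Let $W_r$ be the set of finite weak isotropy indices of $r$-dimensional forms over all fields.
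\begin{itemize}
\item[$(1)$] $W_2$ consists of $0$ and the powers of $2$.
\item[$(2)$] $W_3$ consists of the numbers with no two adjacent ones in their binary expansion.
\item[$(3)$] Let $2^k\leq r<2^{k+1}$ with $k\geq1$. Then $W_r$ contains every number without $k$ consecutive binary ones, and no number with $k+1$ consecutive binary ones. In particular, $W_r$ has density zero.
\end{itemize}
\end{corollary}

\begin{proof}
Over a real field the condition $n\leq s(F)$ is void. If $n$ has $l$ consecutive binary ones, then $\{n/2^j\}\geq1-2^{-l}$ for some $j$. Otherwise $\{n/2^j\}<1-2^{-l}$ for all $j$. This gives (3). For (2), note also that in the absence of adjacent ones $\{n/2^j\}<\frac12+\frac18+\frac1{32}+\ldots=\frac23$. For (1), the condition clearly holds for $0$ and for powers of $2$, and it fails at $j$ whenever $2^{j-1}<n<2^j$.
\end{proof}

\section{Basic tools}\label{tools}

Here we state the known results used above.

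\begin{theorem}[{Springer; see \cite[Chapter VI, \S1]{La}}]\label{Springer}
If $\psi_1,\ldots,\psi_r$ are anisotropic forms over $F$, then $T_1\psi_1\perp\ldots\perp T_r\psi_r$ is anisotropic over $F(T_1,\ldots,T_r)$. In particular, anisotropic forms stay anisotropic over purely transcendental extensions.
\end{theorem}

\begin{theorem}[{Pfister, see \cite[Chapter X, \S1]{La}; Elman--Lam \cite{EL}, Wadsworth--Shapiro \cite{WS}}]\label{Pfmult}
Let $\pi$ be a Pfister form over $E$. Then $z\pi\cong\pi$ for every $z\in D_E(\pi)$. If $\pi$ is isotropic, it is hyperbolic. If $\pi$ is anisotropic, then $i_W(\pi\otimes\theta)$ is divisible by $\dim\pi$ for every form $\theta$.
\end{theorem}

\begin{theorem}[{Cassels--Pfister; see \cite[Chapter IX, \S2, and Chapter X, \S4]{La}}]\label{CP}
Let $\psi$ be a non-zero anisotropic form over $E$.
\begin{itemize}
\item[$(1)$] Let $\rho$ be a form of dimension $s$. If $\psi$ represents $\rho(x_1,\ldots,x_s)$ over $E(x_1,\ldots,x_s)$, then $\rho$ is isometric to a subform of $\psi$.
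\item[$(2)$] Let $\theta$ be an anisotropic form of dimension at least $2$. If $\psi$ is hyperbolic over $E(\theta)$, then $\dim\theta\leq\dim\psi$.
\end{itemize}
\end{theorem}

The \emph{generic splitting tower} of a form $\varphi$ over $E_0$ is defined by $\varphi_s=(\varphi_{E_s})_{\an}$ and $E_{s+1}=E_s(\varphi_s)$, for as long as $\dim\varphi_s\geq2$.

\begin{theorem}[Knebusch \cite{Kn1}]\label{Kneb}
Let $E$ be an extension of $E_0$. Then $\dim(\varphi_E)_{\an}$ is one of the numbers $\dim\varphi_s$. If $\dim(\varphi_E)_{\an}\leq\dim\varphi_s$, then there is an $E_0$-place from $E_s$ to $E$. Consequently, $i_W(\psi_{E_s})\leq i_W(\psi_E)$ for every form $\psi$ over $E_0$.
\end{theorem}

Two anisotropic forms $\theta$ and $\theta'$ of dimension at least $2$ over $E$ are \emph{stably birationally equivalent} if each is isotropic over the function field of the other. In this case $E(\theta)$ and $E(\theta')$ have a common purely transcendental extension. So every form over $E$ has the same Witt index over these two fields.

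\begin{theorem}[{Vishik \cite{Vi}; see also \cite[Theorem 4.1]{KM}}]\label{Izh}
If $\theta$ and $\theta'$ are stably birationally equivalent, then
$$
\dim\theta-i_1(\theta)=\dim\theta'-i_1(\theta').
$$
\end{theorem}

\end{document}
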